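\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\WW}{\mathbb W}
\newcommand{\I}{\mathbb I}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\TV}{\mathrm{TV}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{First order convergence of the Euler--Maruyama scheme beyond the Krylov--R\"ockner threshold, with application to Leray solutions of the Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Euler--Maruyama scheme for stochastic differential equations with additive Brownian noise and a drift $b$ subject to no scaling, growth or monotonicity condition. Suppose that $|b|^4$ and the square of a pointwise Lipschitz modulus of $b$ are integrable along the exact solution. We show that the scheme with $n$ steps, on a fixed graded grid and without cutoff, has error $O(1/n)$ in total variation. This is the rate known for smooth coefficients, and it fails if the two exponents are lowered. We then treat a Brownian particle transported by any Leray--Hopf solution of the three-dimensional Navier--Stokes equations. On a deterministic grid adapted to the dissipation, the classical Euler scheme again has error $O(1/n)$, whether or not the solution develops singularities. This holds from every starting point if the initial velocity is in $H^2$, and from every bounded initial density if it is in $L^2$.
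\end{abstract}

\noindent\emph{MSC2020:} 60H35, 60H10, 65C30, 35Q30.\\
\emph{Keywords:} Euler scheme, supercritical drift, total variation, Leray solutions, time reversal.

\section{Introduction}

This paper concerns the approximation in law of the solution to
\begin{equation}\label{sde}
X_t=X_0+W_t+\int_0^t b(s,X_s)\,ds,\qquad t\in[0,1],
\end{equation}
where $W$ is a $d$-dimensional Brownian motion and $b:[0,1]\times\R^d\to\R^d$ is Borel. The law $\mu_0$ of $X_0$ may be a Dirac mass. Other horizons and noise intensities reduce to this case by scaling. Krylov and R\"ockner \cite{KR} showed that \eqref{sde} is well posed when $b$ belongs to $L^q-L^\rho:=L^q([0,1],L^\rho(\R^d))$ with
\begin{equation}\label{KR}
\rho\ge2,\qquad \frac d\rho+\frac2q<1 .
\end{equation}
Under this condition, Jourdain and Menozzi \cite{JM} proved that the density of a truncated Euler scheme converges with order $\frac12(1-\frac d\rho-\frac2q)$, which vanishes at the threshold.

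As observed in \cite{JM}, several of the drifts which motivate the theory violate \eqref{KR}. A prominent one is a Leray solution of the three-dimensional Navier--Stokes equations, for which the energy inequality only gives $\frac3\rho+\frac2q=\frac32$. The corresponding stochastic Lagrangian paths were constructed by Zhang and Zhao \cite{ZZ}. Galeati \cite{Gal} proved their pathwise uniqueness from almost every point, and from every point when the initial velocity is in $H^{1/2}$. We know of no published rate for their time discretization. Our aim is to show that the Euler scheme reaches its classical order one for these paths, and for a large class of other supercritical drifts.

We replace \eqref{KR} by a condition on the solution itself. Let $\kappa:[0,1]\times\R^d\to[0,\infty]$ be a Borel function such that
\begin{equation}\label{haj}
|b(t,x)-b(t,y)|\le\big(\kappa(t,x)+\kappa(t,y)\big)|x-y|,\qquad t\in[0,1],\ x\ne y .
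\end{equation}
This is the pointwise notion of gradient of Haj{\l}asz \cite{Haj}. For a Sobolev drift, one can take for $\kappa(t,\cdot)$ a multiple of the Hardy--Littlewood maximal function of $|\nabla b(t,\cdot)|$, set to $+\infty$ on a null set. We suppose that $X$ is a weak solution of \eqref{sde} with
\begin{equation}\label{mom}
\cE:=\int_0^1e(t)\,dt<\infty,\qquad\text{where}\quad e(t):=\E[\psi(t,X_t)],\quad \psi:=|b|^4+\kappa^2 .
\end{equation}
In particular $X$ has \emph{finite energy}, that is, $\E\int_0^1|b(t,X_t)|^2dt<\infty$. By Girsanov's theorem, solutions with finite energy are unique in law.

Let $\pi=\{0=t_0<\dots<t_n=1\}$ be a grid and $h_k=t_{k+1}-t_k$. Since $b$ is only measurable in time, we randomize the time variable as in \cite{BJ,JM}. Let $U_k$ be uniform on $[t_k,t_{k+1}]$, these variables being independent of each other and of $(X_0,W)$. The scheme is
\begin{equation}\label{euler}
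X^\pi_0=X_0,\qquad X^\pi_{t_{k+1}}=X^\pi_{t_k}+W_{t_{k+1}}-W_{t_k}+h_k\,b(U_k,X^\pi_{t_k}).
\end{equation}
There is no cutoff, and for a time-homogeneous drift this is the usual Euler scheme. Condition \eqref{mom} says nothing about $b(\cdot,X_0)$. Following \cite{JM}, we therefore also consider the scheme $\bar X^\pi$ in which the drift is omitted at the step $k=0$.

We recall what is known for irregular drifts. For the strong error, L\^e and Ling \cite{LL} obtain order $1/2$, up to a logarithm, for suitably tamed schemes under \eqref{KR}. Dareiotis, Gerencs\'er and L\^e \cite{DGL} obtain order almost $(1+s)/2$ for bounded drifts with $s<1$ derivatives in $L^m$, $m\ge\max(d,2)$.

For the weak error, order one is due to Talay and Tubaro \cite{TT} when the data are smooth, and to Bally and Talay \cite{BT} for measurable test functions. Under \eqref{KR}, the order of \cite{JM} has been improved, in dual Lebesgue norms, to $1/2$ when $q=\infty$ by Hao, L\^e and Ling \cite{HLL}, and to $\frac12-\frac1q$ in \cite{JM2}. The first order result closest to ours is that of Bencheikh and Jourdain \cite{BJ}. They obtain order one in total variation, up to a logarithm, for a bounded drift whose divergence is in $L^\infty-L^\rho$ with $\rho\ge d$. Mou, Flammarion, Wainwright and Bartlett \cite{MFWB} use Fisher information to reach order one when $b$ and $\nabla b$ are Lipschitz; see \cite{LN} for tamed schemes with locally Lipschitz drift. In the supercritical divergence-free setting, Gr\"afner \cite{Gra} gives weak rates for the regularization of the drift in continuous time.

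Under \eqref{mom} no Gaussian bound is available, and we have no a priori information on the law of the scheme. We therefore use an expansion in which this law does not appear. Let $\mu_k$ be the law of $X_{t_k}$, and let $P_k$ and $Q_k$ be the transition kernels of the diffusion and of the scheme on $[t_k,t_{k+1}]$. For a bounded function $\varphi$, set $\theta_n=\varphi$ and $\theta_k=P_k\theta_{k+1}$. We will show that
\begin{equation}\label{exp}
\E\varphi(X^\pi_1)-\E\varphi(X_1)=\sum_{k=0}^{n-1}\mu_k(Q_k-P_k)\theta_{k+1}+O\Big(\sum_{k=0}^{n-1}H_k\Big),
\end{equation}
where $H_k$ is the squared Hellinger distance between $\mu_k\otimes Q_k$ and $\mu_k\otimes P_k$. Two estimates are then needed.
\begin{itemize}
\item[-] Each term in \eqref{exp} must be of size $h_k^2$. In the first sum this comes from a cancellation: the increment $b(t,X_{t_k})-b(t,X_t)$ is antisymmetric in the pair $(X_{t_k},X_t)$, whose law is almost symmetric.
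\item[-] To exploit this cancellation we need second order regularity of the density of $X$ and of the backward solution. Both follow from one estimate for Fokker--Planck equations, applied first to $X$ and then to its time reversal.
\end{itemize}

We write $\cL(Y)$ for the law of $Y$ and $\|\cdot\|_{\TV}$ for the total variation norm, which is the $L^1$ norm for densities.

\begin{thm}[Order one under moment conditions]\label{main}
Assume \eqref{haj} and \eqref{mom}. There is a constant $C$, depending only on $d$, such that for all $n\ge2$:
\begin{itemize}
\item[(i)] If $n$ is even and $t_k=1-t_{n-k}=\frac12(2k/n)^4$ for $0\le k\le n/2$, then
\[
\|\cL(\bar X^\pi_1)-\cL(X_1)\|_{\TV}\le C\,\frac{1+\cE}{n}.
\]
\item[(ii)] If $t_k=k/n$ and $K:=\sup_t\E[\psi(t,X_t)+\psi(t,X_0)]<\infty$, then
\[
\|\cL(X^\pi_1)-\cL(X_1)\|_{\TV}\le C(1+K)\frac{\ln n}{n}.
\]
\end{itemize}
\end{thm}

For the second result, let $d=3$ and let $u:[0,1]\to L^2(\R^3,\R^3)$ be weakly continuous, with
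\begin{equation}\label{leray}
\operatorname{div}u=0,\qquad \nabla u\in L^2-L^2,\qquad \partial_tu\in L^{4/3}([0,1],H^{-1}).
\end{equation}
Every Leray--Hopf solution of the Navier--Stokes equations has these properties, for any viscosity and any force in $L^2([0,1],H^{-1})$. We define $u(t,x)$ as the limit of the averages of $u(t)$ over small balls centered at $x$, and as $0$ if this limit does not exist.

\begin{thm}[Order one for Leray solutions]\label{ns}
Assume \eqref{leray} and one of the following conditions:
\begin{itemize}
\item[(a)] $\mu_0$ has a bounded density;
\item[(b)] $\mu_0$ is arbitrary and, for some $\tau>0$, $u\in L^\infty([0,\tau],H^2)$ and $\partial_tu\in L^\infty([0,\tau],L^2)$.
\end{itemize}
Then \eqref{sde} with $b=u$ has a solution $X$ with finite energy. Moreover, for each $n$ there is a deterministic grid $\pi$ with at most $n$ steps, not depending on $\mu_0$, such that the classical Euler scheme
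\begin{equation}\label{classical}
Y^\pi_0=X_0,\qquad Y^\pi_{t_{k+1}}=Y^\pi_{t_k}+W_{t_{k+1}}-W_{t_k}+h_k\,u(t_k,Y^\pi_{t_k})
\end{equation}
satisfies
\[
\|\cL(Y^\pi_1)-\cL(X_1)\|_{\TV}\le \frac Cn .
\]
The constant does not depend on $n$ nor, in case (b), on $\mu_0$.
\end{thm}

Condition (b) holds for every unforced Leray--Hopf solution with $u(0)\in H^2$, by local existence of strong solutions and weak--strong uniqueness \cite{RRS}. Nothing beyond \eqref{leray} is assumed after time $\tau$, and the final time may be singular. The grid is explicit. In the unforced case it can be computed from the function $t\mapsto\|\nabla u(t)\|_{L^2}$ alone.

The order one is already exact for the Ornstein--Uhlenbeck process. The next statement shows that the pair of exponents $(4,2)$ in \eqref{mom} cannot be replaced by $(r,r/2)$ for any $r<4$.

\begin{prop}[Sharpness of the exponents]\label{sharp}
Let $d=1$, $X_0=1$, $a\in(\frac12,\frac32)$, $b(x)=\I_{\{x\neq0\}}a/x$ and $\kappa(x)=a/(2x^2)$. Then \eqref{haj} holds, and $\sup_t\E[|b(X_t)|^r+\kappa(X_t)^{r/2}]<\infty$ for $0<r<2a+1$. However, for each $\beta>a-\frac12$, the two errors in Theorem \ref{main} are at least $cn^{-\beta}$ for large $n$, with $c>0$.
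\end{prop}

\begin{remark}[About the scope of the moment condition]
Theorem \ref{main}(i) applies in the following situations.
\begin{itemize}
\item[-] The drift is divergence-free, $b\in L^4-L^4$ and $\nabla b\in L^2-L^2$, in any dimension. The mollification argument of Section \ref{secns} gives \eqref{mom} for each bounded initial density. Conditioning on $X_0$ then gives it for almost every starting point. Here $\frac d\rho+\frac2q=\frac{d+2}4$ is arbitrarily large.
\item[-] One has $|b|+|\nabla b|\le C(1+|x|^m)$ and $\int_0^1\E|X_t|^{4m}dt<\infty$. Neither monotonicity nor taming is needed, although the moments of the scheme may diverge \cite{HJK}.
\item[-] One has $|b|\le C\delta^{-m}$ and $|\nabla b|\le C\delta^{-m-1}$, where $\delta$ is the distance to a closed set, and $\delta(X_t)$ has enough negative moments. One can take $\kappa=C'\delta^{-m-1}$. This is the type of singularity found in particle systems with strong repulsion.
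\end{itemize}
\end{remark}

\begin{remark}[About the comparison with the subcritical theory]
Our results require one weak derivative of the drift and measure the error in $L^1$. They therefore do not contain the pointwise estimate of \cite{JM} for merely integrable drifts. A cutoff is allowed but not needed. The proof of Theorem \ref{main} is unchanged if, at step $k$, the drift in \eqref{euler} is modified arbitrarily on $\{|b|>h_k^{-1/2}\}$.
\end{remark}

Section \ref{secproof} states the two estimates described above and deduces Theorems \ref{main} and \ref{ns} from them. The estimate for the scheme is proved in Section \ref{secscheme}, and the estimate for the diffusion in Section \ref{secdiff}. The appendices contain the proofs of a Girsanov lemma and of Proposition \ref{sharp}.

Unless otherwise stated, $C$ denotes a constant depending only on $d$, whose value may vary. The density of $W_t$ is $g_t$, and $\varrho(t)=t\wedge(1-t)$. For a function $f$ and a probability density $q$ on $\R^d$, we set $f^z=f(\cdot+z)$ and
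\[
[f]_q^2:=\sup_{z\ne0}\frac1{|z|^2}\int_{\R^d}(q\wedge q^z)\,|f-f^z|^2dx .
\]
Thus \eqref{haj} implies $[b(t,\cdot)]_q\le2\|\kappa(t,\cdot)\|_{L^2(q)}$.

\section{Proof of the convergence rates}\label{secproof}

We realize $X$ as the canonical process under its law $\PP$, and fix a Borel function $\varphi:\R^d\to[1,2]$. It suffices to bound the weak error uniformly over such functions.

\subsection{The two key estimates}

The first estimate concerns the diffusion. Its constant does not involve the fourth moment of $b$, which is essential for Theorem \ref{ns}.

\begin{prop}[Regularity of the diffusion]\label{reg}
Assume \eqref{haj} and $\cE_2:=\E\int_0^1(|b|^2+\kappa^2)(t,X_t)dt<\infty$. Then $X$ is Markov and $X_t$ has a density $p_t$ for $t>0$. There are Borel vector fields $S,Z$ on $[0,1]\times\R^d$ with the following properties. For almost every $t$, $\nabla p_t=S_tp_t$. The time reversal of $X$ is a Brownian motion with drift $S-b$, and
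\begin{equation}\label{rep}
\varphi(X_1)=\E\varphi(X_1)+\int_0^1Z_t(X_t)\cdot dW_t .
\end{equation}
Finally, the function defined by $\lambda(t)^4=\|S_t\|_{L^4(p_t)}^4+\|Z_t\|_{L^4(p_t)}^4+[Z_t]_{p_t}^2$ satisfies
\begin{equation}\label{lam}
\int_r^{1-r}\lambda(t)^4dt\le \frac{C(1+\cE_2)}r,\qquad 0<r\le\tfrac12 .
\end{equation}
\end{prop}

Set $w_t=p_t^{1/4}$, so that $\nabla w_t=\frac14w_tS_t$. This identity and a summation of \eqref{lam} over dyadic values of $r$ give
\begin{equation}\label{lam2}
\|w_t-w_t^z\|_{L^4}\le|z|\lambda(t),\qquad \int_0^1\varrho(t)^{9/8}\lambda(t)^4dt\le C(1+\cE_2).
\end{equation}

For $j\in\{2,4\}$ and finite measures $\mu,\nu$ with densities $f,f'$ with respect to a common measure, set $d_j(\mu,\nu)=\|f^{1/j}-f'^{1/j}\|_{L^j}$. Recall that $H_k=d_2(\mu_k\otimes Q_k,\mu_k\otimes P_k)^2$. We call a grid \emph{admissible} if $n\ge2$ and $\frac1{16}\le h_k/h_{k-1}\le16$ for all $k$. For $k\ge1$, put
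\[
A_k^2=h_k\int_{t_{k-1}}^{t_{k+1}}e(t)\,dt,\qquad B_k^2=h_k\int_{t_k}^{t_{k+1}}\lambda(t)^4dt .
\]
For the first step, put
\[
A_0^2=h_0\int_0^{t_1}\big(e(t)+\E\psi(t,X_0)\big)dt\quad\text{for }X^\pi,\qquad
A_0^2=\E\int_0^{t_1}|b(t,X_t)|^2dt\quad\text{for }\bar X^\pi .
\]

\begin{prop}[One-step estimates for the scheme]\label{step}
Assume \eqref{haj} and \eqref{mom}. For either scheme, on any admissible grid,
\begin{align}
H_k&\le CA_k^2,&&0\le k\le n-1,\label{H}\\
|\mu_k(Q_k-P_k)\theta_{k+1}|&\le CA_k(A_k+B_k),&&1\le k\le n-2.\label{L}
\end{align}
\end{prop}

\subsection{Proof of the main theorems}

\subsubsection{Preliminary lemmas}

The function $(x,y)\mapsto|x^{1/j}-y^{1/j}|^j$ is convex, homogeneous of degree one and at most $|x-y|$. Hence the distances $d_j$ decrease when one takes image measures, and $d_j(\mu,\nu)^j\le\|\mu-\nu\|_{\TV}$. From the inequalities $x\le8y+8|x^{1/4}-y^{1/4}|^4$ and $(x-y)^+\le4x^{3/4}|x^{1/4}-y^{1/4}|$ we obtain, for $F\ge0$,
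\begin{align}
\int F\,d\mu&\le8\int F\,d\nu+8(\sup F)\,d_4(\mu,\nu)^4,\label{T1}\\
\int F\,d(\mu-\nu)^+&\le4\|F\|_{L^{4/3}(\mu)}\,d_4(\mu,\nu).\label{T2}
\end{align}
The first lemma is proved in Appendix \ref{appA}.

\begin{lem}[Change of drift]\label{gir}
Let $\PP_1,\PP_2$ be the laws, on a compact time interval, of two Brownian motions with the same initial law and with progressively measurable drifts $\alpha^1,\alpha^2$. Suppose that $\E_1\int|\alpha^1|^2dt<\infty$ and that $\alpha^2$ is bounded. Let $W$ be the driving noise under $\PP_1$, and set $N=\int(\alpha^2-\alpha^1)\cdot dW$ and $\langle N\rangle=\int|\alpha^2-\alpha^1|^2dt$. Then, for $j=2,4$,
\[
d_j(\PP_1,\PP_2)^j\le C\,\E_1[\langle N\rangle^{j/2}],\qquad \|\PP_2-(1+N)\PP_1\|_{\TV}\le C\,\E_1\langle N\rangle .
\]
\end{lem}

The second lemma is the expansion \eqref{exp}. It holds for arbitrary Markov kernels, and is in the spirit of Le Cam's expansion of likelihood ratios \cite{LC}.

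\begin{lem}[Expansion along the exact solution]\label{lin}
With a universal constant $C$,
\[
\Big|\mu_0Q_0\cdots Q_{n-1}\varphi-\mu_n\varphi-\sum_{k=0}^{n-1}\mu_k(Q_k-P_k)\theta_{k+1}\Big|\le C\sum_{k=0}^{n-1}H_k .
\]
\end{lem}

\begin{proof}
Let $R(\varphi)$ be the expression inside the absolute value, and $H=\sum H_k$. The map $R$ is linear and vanishes on constants. It is therefore enough to prove $R(\varphi)\ge-CH$ whenever $0\le\varphi\le1$, and to apply this also to $1-\varphi$.

Let $\ell_k$ be the density of the absolutely continuous part of $\mu_k\otimes Q_k$ with respect to $\mu_k\otimes P_k$. Set $\xi_k=(\ell_k(X_{t_k},X_{t_{k+1}})\wedge2)-1$. Then $\E\xi_k^2\le CH_k$ and $\E[\xi_k|\mathcal F_{t_k}]\le0$. Since $(x-2y)^+\le C(\sqrt x-\sqrt y)^2$, the measure $\mu_k\otimes Q_k-(\ell_k\wedge2)\mu_k\otimes P_k$ is nonnegative and has mass at most $CH_k$. It follows that
\[
\mu_0Q_0\cdots Q_{n-1}\varphi\ge\E\Big[\varphi(X_1)\prod_k(1+\xi_k)\Big],\qquad
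\mu_k(Q_k-P_k)\theta_{k+1}\le\E[\xi_k\varphi(X_1)]+CH_k .
\]
Hence $R(\varphi)\ge-\E[D^-]-CH$, where $D=\prod(1+\xi_k)-1-\sum\xi_k$.

Let $\Omega_0=\{\min_k\xi_k<-\frac12\}$, so that $\PP(\Omega_0)\le CH$. Outside $\Omega_0$, the inequalities $\ln(1+\xi_k)\ge\xi_k-\xi_k^2$ and $\exp x\ge1+x$ give $D\ge-\sum\xi_k^2$. On $\Omega_0$ we use $D\ge-1-|M|$, where $M=\sum(\xi_k-\E[\xi_k|\mathcal F_{t_k}])\ge\sum\xi_k$. Since $\E M^2\le CH$,
\[
\E[D^-]\le CH+\PP(\Omega_0)+\big(\E[M^2]\,\PP(\Omega_0)\big)^{1/2}\le CH.\qedhere
\]
\end{proof}

\subsubsection{Derivation of the error bounds of Theorem \ref{main}}

For $k=0$ and $k=n-1$, we bound the local error by $\|\mu_k\otimes Q_k-\mu_k\otimes P_k\|_{\TV}\le2H_k^{1/2}$. Lemma \ref{lin} and Proposition \ref{step} then give
\begin{equation}\label{master}
|\mu_0Q_0\cdots Q_{n-1}\varphi-\mu_n\varphi|\le C\Big(A_0+A_{n-1}+\sum_{k=0}^{n-1}A_k^2+\sum_{k=1}^{n-2}A_kB_k\Big).
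\end{equation}
Let $\varrho_k=t_k\wedge(1-t_{k+1})$ be the minimum of $\varrho$ on $[t_k,t_{k+1}]$. By \eqref{lam2} and the Cauchy--Schwarz inequality,
\begin{equation}\label{AB}
\sum_{k=1}^{n-2}A_kB_k\le C(1+\cE_2)^{1/2}\Big(\sum_{k=1}^{n-2}h_kA_k^2\varrho_k^{-9/8}\Big)^{1/2}.
\end{equation}
Note also that $\cE_2\le1+\cE$.

The grid in (i) is admissible. It satisfies $h_0=h_{n-1}=8n^{-4}$, and $h_k\le C\varrho_k^{3/4}/n$ for $1\le k\le n-2$. Therefore
\[
A_0\le(h_0\cE)^{1/4},\qquad A_{n-1}\le(h_{n-1}\cE)^{1/2},\qquad \sum_{k\ge1}A_k^2\le\frac{C\cE}n,\qquad
\sum_{k=1}^{n-2}h_kA_k^2\varrho_k^{-9/8}\le\frac{C\cE}{n^2},
\]
and (i) follows from \eqref{master} and \eqref{AB}.

In case (ii), $A_k\le\sqrt{2K}/n$ for all $k$. We group the indices $1\le k\le n-2$ according to the number $r=2^j/n$ for which $\varrho_k\in[r,2r)$. There are at most $C\ln n$ groups, and the steps of one group have total length at most $2r$. By \eqref{lam} and the Cauchy--Schwarz inequality, the sum of the $B_k$ over a group is at most $C(1+K)^{1/2}$. Now \eqref{master} gives (ii). \qed

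\subsubsection{Derivation of the error bound of Theorem \ref{ns}}\label{secns}

Leray solutions are not known to belong to $L^4-L^4$, so Theorem \ref{main} does not apply directly. We apply \eqref{master} to the velocity frozen at the grid times, and then estimate the effect of freezing. In this subsection, constants may depend on $u$, on $\tau$ and, in case (a), on the bound for the initial density. We set $\tau=0$ in case (a).

\medskip\noindent\emph{Step 1: the grid.} Fix an integrable Borel function $\Theta$ on $[0,1]$ such that
\[
\Theta(t)\ge\varrho(t)^{-9/10}+\|\nabla u(t)\|_{L^2}^2\ \text{ for all }t,\qquad
\|\partial_tu(t)\|_{H^{-1}}\le C\Theta(t)^{3/4}\ \text{ for almost all }t.
\]
This is possible by \eqref{leray}, and $\Theta\ge1$. For an unforced Leray--Hopf solution one can take equality in the first condition. Indeed $\|\partial_tu\|_{H^{-1}}\le C(\|\nabla u\|_{L^2}+\|u\|_{L^4}^2)$, and
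\begin{equation}\label{lady}
\|u\|_{L^4}^4\le C\|u\|_{L^2}\|\nabla u\|_{L^2}^3 .
\end{equation}

Let $\varepsilon\in(0,1)$. Call a dyadic interval $I\subset[0,1]$ \emph{small} if $\int_{3I\cap[0,1]}\Theta^{7/8}\le\varepsilon$, where $3I$ is the concentric interval of triple length. The maximal small intervals $I_1,\dots,I_{n-1}$, listed from left to right, form a finite partition of $[0,1]$. Each of them has a parent $\hat I_k$, which is not small.

If $I_j$ and $I_k$ were adjacent with $|I_j|\ge4|I_k|$, we would have $3\hat I_k\subset3I_j$, which is impossible. So adjacent lengths differ by a factor of at most $2$. Next, let $\mathcal M$ be the uncentered maximal operator on $[0,1]$. Since $\hat I_k$ is not small, $\varepsilon<6\int_{I_k}\mathcal M(\Theta^{7/8})$. As $\mathcal M$ is bounded on $L^{8/7}$, summing over $k$ gives $n\le C/\varepsilon$. It is therefore enough to bound the error by $C\varepsilon$.

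For $1\le k\le n-1$, choose $t_k$ in the middle third of $I_k$ so that $\Theta_k:=\Theta(t_k)$ satisfies $\Theta_k^{7/8}\le3|I_k|^{-1}\int_{I_k}\Theta^{7/8}$. Both $h_{k-1}$ and $h_k$ lie between $|I_k|/3$ and $2|I_k|$, so the grid is admissible. With the convention $\Theta_0=0$,
\begin{equation}\label{grid}
h_k\Theta_k^{7/8}\le6\varepsilon,\qquad \int_{t_k}^{t_{k+1}}\Theta^{7/8}\le2\varepsilon,\qquad \sum_kh_k\Theta_k\le C,\qquad h_0+h_{n-1}\le C\varepsilon^4 .
\end{equation}
The third bound follows from Jensen's inequality. The fourth follows from the second, because $\Theta^{7/8}\ge\varrho^{-63/80}$.

Finally, let $1\le k\le n-2$. Then $\varrho_k\ge h_{k-1}\wedge h_{k+1}$, so that $\varrho\le C\varrho_k$ on $[t_{k-1},t_{k+1}]$. Hence
\begin{equation}\label{rho}
\varrho_k^{-9/8}\le C\,\Theta(t)^{5/4},\qquad t\in[t_{k-1},t_{k+1}].
\end{equation}
We define the frozen velocity $u^\pi$ to be $0$ on $[0,t_1)$ and $u(t_k)$ on $[t_k,t_{k+1})$ for $k\ge1$.

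\medskip\noindent\emph{Step 2: the diffusions with drifts $u$ and $u^\pi$.} Let $b$ be one of these two fields, and let $b^\delta$ be its mollification in space. The field $b^\delta$ is bounded, Lipschitz in space and divergence-free. By the maximum principle and Nash's estimate \cite{Nash,CL}, the marginal densities of the corresponding diffusion are at most $\|p_0\|_{L^\infty}$ in case (a), and at most $Ct^{-3/2}$ in general, uniformly in the drift. In particular,
\begin{equation}\label{dens}
\E|f(X_t)|^2\le
\begin{cases}
C\|f\|_{L^2}^2,&t\ge\tau,\\
C\min\big(t^{-3/2}\|f\|_{L^2}^2,\ t^{-1/2}\|f\|_{L^6}^2\big),&0<t<\tau .
\end{cases}
\end{equation}
For $f=(b^\delta-b)(t,\cdot)$, the time integral of the right-hand side tends to $0$ with $\delta$. By Lemma \ref{gir}, the laws of these diffusions converge in total variation, and the limit obeys the same density bounds. Under the approximating laws, $X-X_0-\int_0^\cdot b(t,X_t)dt$ differs from a Brownian motion by a term tending to $0$ in probability. The limit is therefore a solution with finite energy for the drift $b$.

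Take for $\kappa$ a multiple of the maximal function of $|\nabla b|$. The maximal operator is bounded on $L^2$ and $L^6$, and $H^2\subset L^\infty\cap W^{1,6}$. So \eqref{dens} gives $\E[(|b|^2+\kappa^2)(t,X_t)]\le C\Theta(t)$ for $b=u$. For $b=u^\pi$ and $t\in[t_k,t_{k+1})$, using also \eqref{lady}, it gives
\[
\E[(|b|^2+\kappa^2)(t,X_t)]\le C\Theta_k,\qquad e(t)\le C\Theta_k^{3/2}.
\]
In both cases $\cE_2\le C$, uniformly in $\varepsilon$. From now on, $X$ is the solution with drift $u$ and $Y$ is the solution with drift $u^\pi$.

\medskip\noindent\emph{Step 3: discretization of $Y$.} Since $u^\pi$ is constant in time on each step, the scheme $\bar X^\pi$ for this drift is \eqref{classical} with the first drift term omitted. This omission costs at most $h_0^{1/2}\,\E|u(0,X_0)|\le C\varepsilon$ in total variation. For the drift $u^\pi$ we have $A_0=0$ and
\[
A_k^2\le C\big(h_{k-1}^2\Theta_{k-1}^{3/2}+h_k^2\Theta_k^{3/2}\big),\qquad k\ge1 .
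\]
By \eqref{grid}, $A_{n-1}+\sum A_k^2\le C\varepsilon$. By \eqref{rho} and \eqref{grid},
\[
\sum_{k=1}^{n-2}h_kA_k^2\varrho_k^{-9/8}\le C\sum_kh_k^3\Theta_k^{11/4}\le C\varepsilon^2\sum_kh_k\Theta_k\le C\varepsilon^2 .
\]
Thus \eqref{master} and \eqref{AB} give $\|\cL(Y^\pi_1)-\cL(Y_1)\|_{\TV}\le C\varepsilon$.

\medskip\noindent\emph{Step 4: comparison of $Y$ and $X$.} Let $v=u^\pi-u$, and let $p,Z,\lambda$ be given by Proposition \ref{reg} for the drift $u$. We apply Lemma \ref{gir} to $u$ and the mollification of $u^\pi$, and let $\delta\to0$. With \eqref{rep}, this yields
\begin{equation}\label{freeze}
|\E\varphi(Y_1)-\E\varphi(X_1)|\le\int_0^1\Big(\big|\E[v(t,X_t)\cdot Z_t(X_t)]\big|+C\,\E|v(t,X_t)|^2\Big)dt .
\end{equation}

Consider first the set $J=[0,t_1\vee\tau]\cup[t_{n-1},1]$. We always have $\E|v(t,X_t)|^2\le C$. If $t<\tau$ and $t\in[t_k,t_{k+1})$ with $k\ge1$, then \eqref{dens}, condition (b) and the bound $h_k\le6\varepsilon t_k^{63/80}$ give
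\[
\E|v(t,X_t)|^2\le Ct^{-3/2}h_k^2\le C\varepsilon^2 .
\]
Hence $\int_J\E|v(t,X_t)|^2dt\le C\varepsilon^2$. Since $\int_0^1\E|Z_t(X_t)|^2dt\le1$, the set $J$ contributes at most $C\varepsilon$ to \eqref{freeze}.

Now let $t\in[t_k,t_{k+1})\setminus J$. Then $p_t\le C$ and $\|v(t)\|_{H^{-1}}\le C\int_{t_k}^{t_{k+1}}\Theta^{3/4}\le C\varepsilon$. Therefore
\[
\E|v(t,X_t)|^2\le C\|v(t)\|_{H^{-1}}\|v(t)\|_{H^1}\le C\varepsilon\big(\Theta(t)^{1/2}+\Theta_k^{1/2}\big),
\]
and the integral of this term is at most $C\varepsilon$.

For the remaining term we estimate $p_tZ_t$ in $H^1$. At a point where $p_t\ge p_t^z$,
\[
|p_tZ_t-p_t^zZ_t^z|\le p_t^z|Z_t-Z_t^z|+4w_t^3|Z_t|\,|w_t-w_t^z|,
\]
and the symmetric bound holds at the other points. With $p_t\le C$ and \eqref{lam2}, this gives $\|p_tZ_t-p_t^zZ_t^z\|_{L^2}\le C|z|\lambda(t)^2$. So $\|p_tZ_t\|_{H^1}\le C(1+\lambda(t)^2)$, and by \eqref{lam2},
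\[
\int_{J^c}\big|\E[v(t,X_t)\cdot Z_t(X_t)]\big|dt\le C\Big(\int_{t_1}^{t_{n-1}}\|v(t)\|_{H^{-1}}^2\varrho(t)^{-9/8}dt\Big)^{1/2}.
\]
In the next display all integrals are over $[t_k,t_{k+1}]$. By the Cauchy--Schwarz inequality, then \eqref{rho} with $\frac54=\frac78+\frac38$, and then \eqref{grid},
\[
\int\|v\|_{H^{-1}}^2\varrho^{-9/8}\le Ch_k\varrho_k^{-9/8}\int\Theta^{1/2}\int\Theta\le C\Big(\int\Theta^{7/8}\Big)^2\int\Theta\le C\varepsilon^2\int\Theta .
\]
Summing over $k$, we conclude that \eqref{freeze} is at most $C\varepsilon$. Together with Step 3, this proves Theorem \ref{ns}. \qed

\section{One-step estimates for the Euler scheme}\label{secscheme}

We prove Proposition \ref{step}. For the first step of $\bar X^\pi$, \eqref{H} is a direct consequence of Lemma \ref{gir}, so we leave this case aside. Fix $k$ and write $s=t_k$, $s'=t_{k+1}$. We drop the index from $h_k$, $\mu_k$, $P_k$, $Q_k$, $A_k$ and $B_k$.

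Let $\Pi$ be the projection onto the closed centered ball of radius $h^{-1/2}$, and set
\[
b^\flat=\Pi b,\qquad \omega_t=\psi(t,\cdot)\wedge h^{-2},\qquad D_t=b^\flat(t,X_s)-b^\flat(t,X_t).
\]
We use two intermediate kernels. The kernel $Q^\flat$ is defined like $Q$, with $b^\flat$ in place of $b$. The kernel $\tilde Q(x,\cdot)$ is the Gaussian law with mean $x+\int_s^{s'}b^\flat(t,x)dt$ and covariance $hI_d$. Let $\WW$ be the law on $[s,s']$ of Brownian motion with initial law $\mu$. By Lemma \ref{gir}, on this interval,
\begin{equation}\label{PW}
d_4(\PP,\WW)^4\le CA^2 .
\end{equation}

\subsection{The Hellinger estimate}

Condition \eqref{mom} only controls $\psi(t,\cdot)$ under the law of $X_t$. We first transfer it to the law of $X_s$, in the form
\begin{equation}\label{transfer}
h\int_s^{s'}\big(\E\,\omega_t(X_s)+\E_\WW\,\omega_t(X_t)\big)dt\le CA^2 .
\end{equation}
The second term is bounded by \eqref{T1} and \eqref{PW}. When $k=0$, the first term is bounded by the definition of $A_0$.

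When $k\ge1$, let $\WW'$ be the law on $[t_{k-1},s']$ of Brownian motion with initial law $\mu_{k-1}$. Since the grid is admissible, $d_4(\PP,\WW')^4\le CA^2$ on this interval, and $g_{s-t_{k-1}}\le Cg_{t-t_{k-1}}$ for $t\in[s,s']$. Using \eqref{T1} twice, we get
\[
\E\,\omega_t(X_s)\le8\E_{\WW'}\omega_t(X_s)+\frac{CA^2}{h^2}\le C\E_{\WW'}\omega_t(X_t)+\frac{CA^2}{h^2}\le Ce(t)+\frac{CA^2}{h^2}.
\]
This proves \eqref{transfer}. As $\omega_t=h^{-2}$ wherever $b\ne b^\flat$, we deduce that
\begin{equation}\label{cut}
\|\mu\otimes Q-\mu\otimes Q^\flat\|_{\TV}\le2h\int_s^{s'}\E\,\omega_t(X_s)\,dt\le CA^2 .
\end{equation}

Next we show that
\begin{equation}\label{D}
\int_s^{s'}\E|D_t|^2dt+\int_s^{s'}\E|b^\flat(t,X_s)-b(t,X_t)|^2dt\le CA^2 .
\end{equation}
Since $|b-b^\flat|^2\le h|b|^4$, it suffices to treat the first integral. We use a Lipschitz truncation, as in \cite{AF}, at a fixed time $t$. By \eqref{haj}, $b(t,\cdot)$ is $(2/h)$-Lipschitz on the set $\{\kappa(t,\cdot)\le1/h\}$. Extend it to $\R^d$ with the same constant by Kirszbraun's theorem, and let $f$ be the composition of $\Pi$ with this extension. Inside the set we have $\kappa^2\le\omega_t$, and outside it $\omega_t=h^{-2}$. Hence, for all $x,y$,
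\[
|f(x)-b^\flat(t,x)|^2\le4h\,\omega_t(x),\qquad |f(x)-f(y)|\le2\big(\omega_t(x)^{1/2}+\omega_t(y)^{1/2}\big)|x-y| .
\]
At Lebesgue points of $\omega_t$ where $f$ is differentiable, the second inequality gives $|\nabla f|^2\le C\omega_t$. We bound the variance of $f(x+W_{t-s})-f(x)$ by the Gaussian Poincar\'e inequality, and its mean by the second inequality above. This gives
\[
\int|f(x+z)-f(x)|^2g_{t-s}(z)\,dz\le Ch\big(\omega_t(x)+g_{t-s}*\omega_t(x)\big).
\]
Consequently $\E_\WW|D_t|^2\le Ch(\E\,\omega_t(X_s)+\E_\WW\,\omega_t(X_t))$. Since $|D_t|^2\le4/h$, \eqref{D} now follows from \eqref{T1}, \eqref{PW} and \eqref{transfer}.

Let $\tilde\PP$ be the law on $[s,s']$ of the process with initial law $\mu$ and drift $b^\flat(t,X_s)$. Its transition kernel is $\tilde Q$. By Lemma \ref{gir} and \eqref{D},
\begin{equation}\label{tilde}
d_2(\mu\otimes\tilde Q,\mu\otimes P)^2\le CA^2 .
\end{equation}

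It remains to compare $Q^\flat$ and $\tilde Q$. Under $\WW$, the vector $G=h^{-1/2}(X_{s'}-X_s)$ is standard Gaussian and independent of $X_s$. Set
\[
V_t=\sqrt h\,b^\flat(t,X_s),\qquad \bar V=\frac1h\int_s^{s'}V_t\,dt,\qquad L(v)=\exp\big(v\cdot G-\tfrac12|v|^2\big).
\]
With respect to the law of $(X_s,X_{s'})$ under $\WW$, the measure $\mu\otimes\tilde Q$ has density $L(\bar V)$, and $\mu\otimes(Q^\flat-\tilde Q)$ has density
\[
\Xi=\frac1h\int_s^{s'}L(V_t)\,dt-L(\bar V).
\]
Since $|V_t|\le1$, Taylor's formula around $\bar V$ gives $|\Xi|\le C\exp(2|G|)\int_s^{s'}|b^\flat(t,X_s)|^2dt$. As $|b^\flat|^4\le\omega_t$, \eqref{transfer} yields
\begin{equation}\label{Xi}
\E_\WW[\Xi^2]+\E_\WW[\Xi^2/L(\bar V)]\le CA^2 .
\end{equation}
The second expectation dominates $d_2(\mu\otimes Q^\flat,\mu\otimes\tilde Q)^2$. Together with \eqref{cut} and \eqref{tilde}, this proves \eqref{H}.

\subsection{Approximate symmetry of the two-time laws}

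From now on $1\le k\le n-2$. For $t\in(s,s']$, let $\gamma_t$ be the law of $(X_s,X_t)$ under $\PP$. We compare it with the symmetric measure
\[
m_t(dx,dy)=\big(p_t(x)\wedge p_t(y)\big)g_{t-s}(x-y)\,dx\,dy .
\]
Apply Lemma \ref{gir} to the process run backward from time $t$, whose drift is $S-b$. It shows that the fourth power of the $d_4$ distance between $\gamma_t$ and $p_t(y)g_{t-s}(x-y)dx\,dy$ is at most $C(A^2+B^2)$. By \eqref{lam2}, the fourth power of the distance between the latter measure and $m_t$ is at most
\[
\int g_{t-s}(z)\|w_t-w_t^z\|_{L^4}^4dz\le Ch^2\lambda(t)^4 .
\]
Therefore
\begin{equation}\label{sym}
\int_s^{s'}d_4(\gamma_t,m_t)^4dt\le Ch(A+B)^2 .
\end{equation}

Let $\zeta_t=\Pi Z_t$. Since $\Pi$ is a contraction, $\int|\zeta_t(x)-\zeta_t(y)|^2dm_t\le Ch[Z_t]_{p_t}^2$. We also have $|\zeta_t|^2\le1/h$ and $|Z_t-\zeta_t|^2\le h|Z_t|^4$. So \eqref{T1} and \eqref{sym} give
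\begin{equation}\label{zeta}
\int_s^{s'}\E\big[|Z_t(X_t)-\zeta_t(X_t)|^2+|\zeta_t(X_t)-\zeta_t(X_s)|^2\big]dt\le C(A+B)^2 .
\end{equation}
Finally, $|\zeta_t(X_s)|^4\le8|\zeta_t(X_t)|^4+32h^{-1}|\zeta_t(X_t)-\zeta_t(X_s)|^2$, and hence
\begin{equation}\label{zeta4}
h\int_s^{s'}\E\big[|\zeta_t(X_s)|^4+|\zeta_t(X_t)|^4\big]dt\le C(A+B)^2 .
\end{equation}

\subsection{The local weak error}

Let $F=\theta_{k+1}(X_{s'})-\theta_k(X_s)$. Then $|F|\le1$, and $F=\int_s^{s'}Z_t(X_t)\cdot dW_t$ under $\PP$. We write
\[
\mu(Q-P)\theta_{k+1}=\mu(Q-Q^\flat)\theta_{k+1}+\mu(Q^\flat-\tilde Q)\theta_{k+1}+\mu(\tilde Q-P)\theta_{k+1}=:\Delta^1+\Delta^2+\Delta^3 .
\]
By \eqref{cut}, $|\Delta^1|\le CA^2$.

The term $\Delta^2=\E_\WW[F\,\Xi]$ is the error due to the randomization of time. The laws $Q^\flat(x,\cdot)$ and $\tilde Q(x,\cdot)$ have the same mean. So, given $X_s$, the variable $\Xi$ is orthogonal to affine functions of $G$. Let $F_1=\int_s^{s'}\zeta_t(X_s)\cdot dX_t$, which is also defined under $\PP$ because $\PP\ll\WW$. Under $\WW$ and given $X_s$, it is a Wiener integral, so $\E_\WW[F_1|X_s,G]$ is linear in $G$. Hence
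\[
\Delta^2=\E_\WW[(F-F_1)\,\Xi].
\]
Under $\PP$,
\[
F-F_1=\int_s^{s'}\big(Z_t(X_t)-\zeta_t(X_s)\big)\cdot dW_t-\int_s^{s'}\zeta_t(X_s)\cdot b(t,X_t)\,dt .
\]
By \eqref{zeta} and \eqref{zeta4}, $\E|F-F_1|^2\le C(A+B)^2$. To pass from $\PP$ to $\WW$, note that $|F|\le1$ implies $|F-F_1|^2\le(|F-F_1|^2\wedge9)+F_1^4$. The first term is handled by \eqref{T1} and \eqref{PW}. For the second, \eqref{zeta4} gives
\[
\E_\WW F_1^4=3\,\E\Big[\Big(\int_s^{s'}|\zeta_t(X_s)|^2dt\Big)^2\Big]\le C(A+B)^2 .
\]
Thus $\E_\WW|F-F_1|^2\le C(A+B)^2$, and \eqref{Xi} gives $|\Delta^2|\le CA(A+B)$.

The term $\Delta^3=\tilde\E F-\E F$ is the error due to freezing the position. By the second estimate of Lemma \ref{gir} and \eqref{D},
\[
\Big|\Delta^3-\int_s^{s'}\E\big[(b^\flat(t,X_s)-b(t,X_t))\cdot Z_t(X_t)\big]dt\Big|\le CA^2 .
\]
Since $|b-b^\flat|\le h|b|^3$, replacing the first factor by $D_t$ changes the integral by at most $A^{3/2}B^{1/2}$. By \eqref{D} and \eqref{zeta}, replacing then $Z_t(X_t)$ by $\frac12(\zeta_t(X_s)+\zeta_t(X_t))$ changes it by at most $CA(A+B)$. We are left with $\int_s^{s'}\gamma_t(\Phi_t)dt$, where
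\[
\Phi_t(x,y)=\tfrac12\big(b^\flat(t,x)-b^\flat(t,y)\big)\cdot\big(\zeta_t(x)+\zeta_t(y)\big)
\]
is bounded and antisymmetric. Let $\gamma_t^*$ be the law of $(X_t,X_s)$. The measure $\gamma_t\wedge\gamma_t^*$ is symmetric, so $\Phi_t$ has integral zero against it. Moreover $d_4(\gamma_t,\gamma_t^*)\le2d_4(\gamma_t,m_t)$. By \eqref{T2},
\[
|\gamma_t(\Phi_t)|\le\int|\Phi_t|\,d(\gamma_t-\gamma_t^*)^+\le C\|D_t\|_{L^2(\PP)}\,\|\zeta_t(X_s)+\zeta_t(X_t)\|_{L^4(\PP)}\,d_4(\gamma_t,m_t).
\]
H\"older's inequality in time, with \eqref{D}, \eqref{zeta4} and \eqref{sym}, bounds the integral of the right-hand side by $CA(A+B)$. Hence $|\Delta^3|\le CA(A+B)$, and \eqref{L} follows. \qed

\section{Regularity estimates for the diffusion}\label{secdiff}

We prove Proposition \ref{reg}. In this section $\WW$ is the law on $[0,1]$ of Brownian motion with initial law $\mu_0$. We write $\mathrm{Ent}$ for the relative entropy, and $\mathcal I(q)=\int|\nabla q|^2/q$ for the Fisher information.

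\subsection{Finite energy and time reversal}

We recall two classical facts. First, since $X$ has finite energy, we have (see \cite[Chapter 7]{LS})
\[
\frac{d\PP}{d\WW}=\I_{\{\int_0^1|b(t,X_t)|^2dt<\infty\}}\exp\Big(\int_0^1b(t,X_t)\cdot dX_t-\frac12\int_0^1|b(t,X_t)|^2dt\Big),
\]
and $\mathrm{Ent}(\PP|\WW)\le\cE_2/2$. At each time, this density is the product of a function of the past and a function of the future. So $\PP$ is Markov, and its marginals at positive times have densities. It also inherits the martingale representation property from $\WW$ \cite[Theorem III.5.24]{JS}.

The second fact is F\"ollmer's time reversal theorem \cite{Fol}; see also \cite{CCGL}. Let $\PP'$ be a Markov law with $H=\mathrm{Ent}(\PP'|\WW)<\infty$ and marginal densities $p'_t$. Then, under $\PP'$ and in their own filtrations, $X$ is a Brownian motion with a drift $b'(t,X_t)$, and $(X_{1-t})_{t<1}$ is a Brownian motion with a drift $\bar b'(1-t,X_{1-t})$. Moreover,
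\begin{equation}\label{dual}
\nabla p'_t=(b'+\bar b')(t,\cdot)\,p'_t\quad\text{for almost every }t,
\end{equation}
and
\[
\E'\int_0^1|b'(t,X_t)|^2dt\le2H,\qquad \E'\int_0^1\Big|\bar b'(t,X_t)+\frac{\E'[X_t-X_0|X_t]}t\Big|^2dt\le2H .
\]
The last bound expresses the invariance of entropy under time reversal, the backward drift of $\WW$ given $X_0$ being $-(X_t-X_0)/t$. In \cite{Fol} the starting point is fixed; the general case follows by conditioning on $X_0$ and projecting the backward drift. Since $\E'|X_t-X_0|^2\le C(1+H)t$, we obtain
\begin{equation}\label{fisher}
\int_{r/2}^r\mathcal I(p'_t)\,dt\le C(1+H),\qquad 0<r\le1 .
\end{equation}

\subsection{A second order estimate for Fokker--Planck equations}

The proof of the next lemma compares a solution with its translates through an entropy inequality, as is done for two different drifts in \cite{BRS}. We use the Jensen--Shannon divergence, because its dissipation carries exactly the weight $q\wedge q^z$, up to a factor $2$. The $L^4$ bound is a finite-difference version of an inequality of Lions and Villani \cite{LV}.

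\begin{lem}\label{fp}
Let $(q_t)_{t\in[s_0,s_1]}$ be the marginal densities of a Brownian motion with drift $a_t(x)$. Suppose that $\nabla q_t=\sigma_tq_t$ for almost every $t$, that $a,\sigma\in L^2(q_t(x)dx\,dt)$, and that
\[
K:=\mathcal I(q_{s_0})+\int_{s_0}^{s_1}[a_t]_{q_t}^2dt<\infty .
\]
Then
\[
\int_{s_0}^{s_1}\big(\|\sigma_t\|_{L^4(q_t)}^4+[\sigma_t]_{q_t}^2\big)dt\le CK .
\]
\end{lem}

\begin{proof}
Double integrals are over $[s_0,s_1]\times\R^d$.

\emph{Step 1.} We show that, for each $z$,
\begin{equation}\label{js}
\iint(q\wedge q^z)|\sigma-\sigma^z|^2\le12K|z|^2 .
\end{equation}
Let $\eta_\delta$ be the probability density proportional to $\exp(-\sqrt{1+|x/\delta|^2})$. Put
\[
u=q*\eta_\delta,\qquad v=u^z,\qquad a_\delta=\frac{(aq)*\eta_\delta}u,\qquad \sigma_\delta=\frac{(\sigma q)*\eta_\delta}u=\nabla\ln u .
\]
Then $\partial_tu=\operatorname{div}(u(\frac12\sigma_\delta-a_\delta))$, and the flux belongs to $L^1([s_0,s_1],W^{1,1})$. Also $|\sigma_\delta|\le1/\delta$, so $\ln(u/v)$ is bounded and Lipschitz in space. Consider
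\[
\Psi(u,v)=u\ln\frac{2u}{u+v}+v\ln\frac{2v}{u+v},\qquad 0\le\Psi(u,v)\le2(\sqrt u-\sqrt v)^2 .
\]
The bounds just noted justify an integration by parts, which gives
\begin{align*}
\frac d{dt}\int\Psi(u,v)&=-\int\frac{uv}{u+v}(\sigma_\delta-\sigma_\delta^z)\cdot\Big(\frac{\sigma_\delta-\sigma_\delta^z}2-(a_\delta-a_\delta^z)\Big)\\
&\le\int\frac{uv}{u+v}\Big(|a_\delta-a_\delta^z|^2-\frac14|\sigma_\delta-\sigma_\delta^z|^2\Big).
\end{align*}
At time $s_0$ we have $\int\Psi(u,v)\le\frac12|z|^2\mathcal I(u_{s_0})\le\frac12K|z|^2$. Therefore
\[
\iint\frac{uv}{u+v}|\sigma_\delta-\sigma_\delta^z|^2\le2K|z|^2+4\iint\frac{uv}{u+v}|a_\delta-a_\delta^z|^2 .
\]

Along a subsequence $\delta\to0$, we have $u\to q$ almost everywhere, and $\sqrt u\,a_\delta\to\sqrt q\,a$ almost everywhere on $\{q>0\}$. By Jensen's inequality, $\iint u|a_\delta|^2\le\iint q|a|^2$. Hence $\sqrt u\,a_\delta\to\sqrt q\,a$ in $L^2$, and the same holds for $\sigma$. The bounded factors $u/(u+v)$ and $v/(u+v)$ converge almost everywhere on $\{q+q^z>0\}$. So the last inequality passes to the limit. Since $\frac12(q\wedge q^z)\le qq^z/(q+q^z)\le q\wedge q^z$, we obtain \eqref{js}.

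\emph{Step 2.} Fix a coordinate $i$ and $M>0$. Let $\chi$ be the $i$-th component $\sigma^{(i)}$ of $\sigma$, clipped to $[-M,M]$. Let $z$ be $\delta$ times the $i$-th basis vector. By translation invariance,
\[
\iint\frac{q-q^{-z}}\delta\chi^3=\iint(q\wedge q^z)\frac{\chi^3-(\chi^z)^3}\delta+\iint\frac{(q-q^z)^+}\delta\big(\chi^3-(\chi^z)^3\big).
\]
As $\delta\to0$, the difference quotients of $q$ converge in $L^1$. So the left-hand side tends to $\iint q\sigma^{(i)}\chi^3\ge\iint q\chi^4$. The last term tends to $0$, because $\chi^3-(\chi^z)^3$ is bounded and tends to $0$ locally in measure. For the remaining term we use
\[
|\chi^3-(\chi^z)^3|\le\tfrac32\big(\chi^2+(\chi^z)^2\big)|\sigma-\sigma^z| .
\]
By \eqref{js}, this term is at most $3(12K)^{1/2}(\iint q\chi^4)^{1/2}$. Thus $\iint q\chi^4\le108K$. Letting $M\to\infty$ gives $\iint q|\sigma|^4\le CK$.

\emph{Step 3.} Let $w=q^{1/4}$, so that $\|w-w^z\|_{L^4}\le\frac14|z|\,\|\sigma\|_{L^4(q)}$ at almost every time. At a point where $q\ge q^z$,
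\[
\big|\sqrt q\,\sigma-(\sqrt q\,\sigma)^z-\sqrt{q^z}\,(\sigma-\sigma^z)\big|\le2|w-w^z|\,w|\sigma|,
\]
and the symmetric bound holds at the other points. Hence, at almost every time and for all $z$,
\[
\Big|\,\|\sqrt q\,\sigma-(\sqrt q\,\sigma)^z\|_{L^2}-\|\sqrt{q\wedge q^z}\,(\sigma-\sigma^z)\|_{L^2}\Big|\le|z|\,\|\sigma\|_{L^4(q)}^2 .
\]
By Steps 1 and 2, the spatial difference quotients of $\sqrt q\,\sigma$ are bounded in space-time $L^2$, and $\iint|\nabla(\sqrt q\,\sigma)|^2\le CK$. Using the same inequality in the other direction, we get
\[
[\sigma_t]_{q_t}\le\|\nabla(\sqrt{q_t}\,\sigma_t)\|_{L^2}+\|\sigma_t\|_{L^4(q_t)}^2 .
\]
Squaring and integrating in time completes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{reg}}

Let $\bar b$ be the backward drift of $\PP$, and set $S=b+\bar b$. By \eqref{dual}, $\nabla p_t=S_tp_t$. Let $0<r\le\frac12$. By \eqref{fisher}, there is $s_0\in[r/2,r]$ with $\mathcal I(p_{s_0})\le C(1+\cE_2)/r$. Lemma \ref{fp} on $[s_0,1]$, with $a=b$, gives
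\begin{equation}\label{S}
\int_r^1\big(\|S_t\|_{L^4(p_t)}^4+[S_t]_{p_t}^2\big)dt\le\frac{C(1+\cE_2)}r .
\end{equation}

Now let $c=\E\varphi(X_1)$ and $\hat\PP=c^{-1}\varphi(X_1)\PP$. This law is Markov, and $\hat\PP\le2\PP$ implies $\mathrm{Ent}(\hat\PP|\WW)\le C(1+\cE_2)$. Its marginal densities are $\hat p_t=c^{-1}\vartheta_tp_t$, where $\vartheta_t(X_t)=\E[\varphi(X_1)|\mathcal F_t]$ and $1\le\vartheta_t\le2$.

The density of $\hat\PP$ with respect to $\PP$ depends only on the initial point of the reversed process. So $\hat\PP$ has the \emph{same} backward drift $\bar b=S-b$, and
\[
[\bar b(t,\cdot)]_{\hat p_t}\le C\big([S_t]_{p_t}+\|\kappa(t,\cdot)\|_{L^2(p_t)}\big).
\]
By \eqref{fisher}, there is a time in $[1-r,1-r/2]$ at which $\mathcal I(\hat p_t)\le C(1+\cE_2)/r$. We apply Lemma \ref{fp} under $\hat\PP$ to the process run backward from this time to time $r$. In view of \eqref{S}, the field $\hat S_t=\nabla\hat p_t/\hat p_t$ satisfies
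\begin{equation}\label{Shat}
\int_r^{1-r}\big(\|\hat S_t\|_{L^4(p_t)}^4+[\hat S_t]_{p_t}^2\big)dt\le\frac{C(1+\cE_2)}r .
\end{equation}

By martingale representation, $\vartheta_t(X_t)=\vartheta_0(X_0)+\int_0^t\xi_s\cdot dW_s$ for a predictable process $\xi$. By Girsanov's theorem, the forward drift of $\hat\PP$ is $b+\xi/\vartheta$. By \eqref{dual}, it is also $\hat S-\bar b=b+\hat S-S$. Hence $\xi_t=Z_t(X_t)$, where
\[
Z=\vartheta(\hat S-S).
\]
This is \eqref{rep}. When $X_0$ is random, the constant term of \eqref{rep} is to be read as $\E[\varphi(X_1)|X_0]$; being $\mathcal F_0$-measurable, it plays no role in the proofs above.

It remains to bound $\lambda$. We omit the time index. Clearly $\|Z\|_{L^4(p)}\le2\|\hat S-S\|_{L^4(p)}$. Let $\hat w=\hat p^{1/4}$, so that $\vartheta^{1/4}w=c^{1/4}\hat w$. It follows that
\[
(w\wedge w^z)|\vartheta-\vartheta^z|\le C\big(|w-w^z|+|\hat w-\hat w^z|\big).
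\]
The $L^4$ norm of the right-hand side is at most $C|z|(\|S\|_{L^4(p)}+\|\hat S\|_{L^4(p)})$. By H\"older's inequality,
\[
[Z]_p\le2[\hat S-S]_p+C\big(\|S\|_{L^4(p)}+\|\hat S\|_{L^4(p)}\big)^2 .
\]
Now \eqref{lam} follows from \eqref{S} and \eqref{Shat}. \qed

\appendix

\section{Proof of Lemma \ref{gir}}\label{appA}

Write $N_t$ and $\langle N\rangle_t$ for the integrals up to time $t$. Comparing the densities of $\PP_1$ and $\PP_2$ with respect to Wiener measure gives $\PP_2\ge\exp(N-\frac12\langle N\rangle)\PP_1$.

Let $\Omega_0$ be the event that $|N_t|$ or $\langle N\rangle_t$ reaches $1$. Let $T$ be the first such time, or the final time outside $\Omega_0$. The variable $L=\exp(N_T-\frac12\langle N\rangle_T)$ has mean $1$ under $\PP_1$ and is at most $3$. The probability measures $\PP_2$ and $L\PP_1$ both dominate $\I_{\Omega_0^c}L\PP_1$. By the Markov and Burkholder--Davis--Gundy inequalities, for $j=2,4$,
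\[
\|\PP_2-L\PP_1\|_{\TV}\le6\,\PP_1(\Omega_0)\le C\E_1[\langle N\rangle^{j/2}].
\]
Since $|L-1|\le C(|N_T|+\langle N\rangle_T)$ and $\langle N\rangle_T\le1$, we also have
\[
d_j(L\PP_1,\PP_1)^j\le\E_1|L-1|^j\le C\E_1[\langle N\rangle^{j/2}].
\]
This proves the first estimate. The second follows from $|L-1-N_T|\le C(N_T^2+\langle N\rangle_T)$ and
\[
\E_1|N-N_T|\le\big(\E_1\langle N\rangle\ \PP_1(\Omega_0)\big)^{1/2}\le C\E_1\langle N\rangle .
\]
\qed

\section{Proof of Proposition \ref{sharp}}

Inequality \eqref{haj} follows from $2/|xy|\le x^{-2}+y^{-2}$. The solution $X$ is a Bessel process of dimension $2a+1>2$, so it stays positive. Its density is at most $Cy^{2a}$ for $y\le\frac12$, uniformly in $t\le1$, which gives the moment bounds. It therefore suffices to show that the scheme is negative at time $1$ with probability at least $cn^{-\beta}$. Constants may now depend on $a$ and $\beta$.

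The Bessel process started at $1$ hits $y<1$ with probability $y^{2a-1}$, and $2^{-(2a-1)}>4^{-\beta}$. Moreover $b$ is locally Lipschitz on $(0,\infty)$. So the Euler scheme converges almost surely to $X$ on compact time intervals, uniformly over grids, as the mesh tends to $0$. By these two facts and Brownian scaling, there are $T_0,\varepsilon>0$ with the following property. On any grid of mesh at most $\varepsilon x^2$, the scheme started at $x>0$ visits $(x/4,x/2)$ within time $T_0x^2$ with probability at least $4^{-\beta}$.

Let $h$ be the mesh of $\pi$. For both grids, $h$ and the steps starting in $[\frac14,\frac34]$ are comparable to $1/n$. Fix $x_0>0$ with $T_0x_0^2\le\frac14$. For large $n$, at the first grid time after $\frac14$, the scheme lies in $(x_0/2,x_0)$ with probability at least $c$.

From there we apply the above property repeatedly, as long as the position is at least $\ell=\sqrt{h/\varepsilon}$. This takes at most $\frac12\log_2n+C$ repetitions, and a total time of at most $\frac13$. So, with probability at least $cn^{-\beta}$, the scheme visits $(\ell/4,\ell)$ at a grid time in $[\frac14,\frac34]$.

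From such a point, the law of the next position dominates a fixed positive multiple of the uniform law on $[-\sqrt h,\sqrt h]$. Since $b$ is odd, the scheme started from this symmetric law is negative at time $1$ with probability $\frac12$. The claim follows from the strong Markov property. \qed

\end{document}
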